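\documentclass[prx,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\TD}{T_{2,\text{D}}}
\newcommand{\Te}{T_{\text{eff}}}
\newcommand{\icm}{\text{cm}^{-1}}
\newcommand{\ium}{\mu\text{m}^{-1}}

\begin{document}
\title{Holmium-based Rydberg excitation with a vanishing two-photon wavevector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal motion dephases a laser-excited Rydberg state at a rate proportional to the wavevector of the excitation. A barium ladder with a two-photon wavevector of $0.14~\ium$ was recently proposed to slow this dephasing. Here we show that in holmium, twice the energy of the 412.1~nm transition from the ground state falls inside the measured $ns$ Rydberg series, near $n=58$. Holmium therefore has a fully resonant two-photon ladder with a wavevector of at most $5.4\times10^{-4}~\ium$, and a Doppler-limited coherence time at least 280 times that of barium at the same temperature. With a single laser frequency, detuned by less than 13~GHz, the wavevector is exactly zero. We also analyze the price of the near degeneracy, which is that the control laser couples to the lower transition. A choice of Rydberg level that keeps this coupling off resonance still gains a factor of about 100. The wavevectors follow from published energies, whereas the upper dipole matrix element and the Rydberg lifetime remain to be measured.
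\end{abstract}
\maketitle

\section{Introduction}
Rydberg atoms provide the interactions behind neutral-atom quantum gates~\cite{Saffman2010} and few-photon nonlinear optics~\cite{Firstenberg2016}. Both rely on the coherence between a low state and a Rydberg state, and atomic motion destroys this coherence. For atoms of mass $m_a$ at temperature $\Te$, the Doppler-limited coherence time is~\cite{Zhao2009,Shi2026}
\begin{equation}
\TD=\frac{1}{|\Bbbk|\sigma},\qquad \sigma=\sqrt{k_{\text B}\Te/m_a},\label{T2}
\end{equation}
where $\Bbbk=k_1-k_2$ for two counter-propagating lasers with wavenumbers $k_1$ and $k_2$. In rubidium and cesium, $|\Bbbk|$ is at least about $5~\ium$.

Shi~\cite{Shi2026} found that the 649~nm and 658~nm ladder from the metastable $6s5d~^1D_2$ state of barium has $|\Bbbk|=0.138~\ium$, which gives $\TD=93~\mu$s at $100~\mu$K. The ladder through the strong 410.5~nm line of holmium is also nearly degenerate~\cite{Hostetter2014,Hostetter2015}, as is the 399~nm and 395~nm ladder of ytterbium~\cite{Li2026}. At high $n$ all three have $|\Bbbk|$ between 0.1 and $0.2~\ium$. Hunt \emph{et al.}~\cite{Hunt2026} used the fact that the two legs of the ytterbium ladder become nearly equal lower in the series, and performed Doppler-free spectroscopy of the $6s23s$ state. The effective principal quantum number there is only about 19.

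\begin{table*}[t]
\centering
\begin{tabular}{|c|l|c|c|c|}
\hline
Atom & Two-photon excitation & $n$ & $|\Bbbk|$ ($\ium$) & $\TD\sqrt{\Te}$ ($\mu\text{s}\sqrt{\text K}$)\\ \hline
$^{133}$Cs & 852~nm and 509~nm & 78 & 5.0 & 0.025\\
$^{174}$Yb & 399~nm and 394~nm & 78 & 0.18 & 0.80\\
$^{138}$Ba & 649~nm and 658~nm & 78 & 0.138 & 0.93\\
$^{165}$Ho & 410.5~nm and 413.5~nm & 78 & 0.11 & 1.3\\ \hline
$^{165}$Ho & 412.1~nm and 411.8~nm & 78 & $\le0.014$ & $\ge10$\\
$^{165}$Ho & 412.1~nm, resonant, with a 20~GHz guard band & $\approx58$ & $\le1.52\times10^{-3}$ & $\ge92$\\
$^{165}$Ho & 412.1~nm, resonant, level nearest the crossing & $\approx58$ & $\le5.4\times10^{-4}$ & $\ge260$\\
$^{165}$Ho & 412.1~nm, single frequency & $\approx58$ & 0 & $\infty$\\ \hline
\end{tabular}
\caption{Wavevectors and plane-wave Doppler coherence times from Eq.~(\ref{T2}). The cesium and barium rows are from Ref.~\cite{Shi2026}. The other two upper rows follow from Eq.~(\ref{kn}) and the energies in Refs.~\cite{NIST,Hostetter2015}. The last four rows are derived in Sec.~\ref{sec3}.\label{table}}
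\end{table*}

In this paper we show that the two legs can become equal at high $n$ in an atom that has already been laser cooled and excited to Rydberg states. The atom is holmium, and the intermediate state is the upper level of its weaker 412.1~nm line. This line has been studied for narrow-line cooling~\cite{Miao2014,Milner2017}, but to our knowledge its coincidence with the Rydberg series has not been pointed out. As Table~\ref{table} shows, the resulting wavevector is at least 200 times smaller than those of the high-$n$ ladders above. The ladder starts from the ground state and needs only two collinear beams.

Section~\ref{sec2} collects the spectroscopic input. Section~\ref{sec3} derives the wavevectors and treats the Rydberg lifetime and the coupling of the control laser to the lower transition. Section~\ref{sec4} applies the results to Rydberg polaritons. Section~\ref{sec5} discusses the limitations, and Sec.~\ref{sec6} concludes.

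\section{Holmium ladder and its spectroscopic data}\label{sec2}
The only stable isotope, $^{165}$Ho, has nuclear spin $I=7/2$. We consider the states
\begin{align}
|g\rangle&=|4f^{11}6s^2~^4I^{\text o}_{15/2},F=11,m=11\rangle,\nonumber\\
|e\rangle&=|J=17/2,F=12,m=12\rangle,\nonumber\\
|r\rangle&=|4f^{11}6sns,m=11\rangle .\label{states}
\end{align}
A $\sigma^+$ probe traveling along $+z$ drives $|g\rangle\leftrightarrow|e\rangle$, and a $\sigma^-$ control traveling along $-z$ drives $|e\rangle\leftrightarrow|r\rangle$. We use three published results.

(i) Holmium has an even-parity $J=17/2$ level at $24263.88~\icm$~\cite{NIST}, to which $|e\rangle$ belongs. Its transition to the ground level has vacuum wavelength 412.1~nm and linewidth $\gamma=2\pi\times2.3$~MHz~\cite{Miao2014}.

(ii) The odd-parity $4f^{11}6sns$ and $4f^{11}6snd$ series were measured in the range $n=40$--$101$, and converge to $48565.910(3)~\icm$~\cite{Hostetter2015}. The $ns$ quantum defect is $\mu\approx4.34$, and the series is attached to the $F_c=23/2$ hyperfine level of the ion~\cite{Robicheaux2018}. It has a perturber at $48515.47(4)~\icm$~\cite{Hostetter2015}.

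(iii) Holmium has been cooled below $100~\mu$K in a magneto-optical trap on the 410.5~nm line, with about 99\% of the atoms in $F=11$~\cite{Miao2014}. This line has width $2\pi\times32.5$~MHz, and its $J=17/2$ upper level lies $97~\icm$ above $|e\rangle$.

The measured $ns$ series was excited from an $F=12$ level, so it has $F\ge11$. An $s$ electron outside a core with $F_c\le23/2$ gives $F\le12$. Hence $|r\rangle$ exists, the transition $|e\rangle\leftrightarrow|r\rangle$ obeys the dipole selection rules, and no $ns$ state has $m=13$.

Attributing $\gamma$ to decay to the ground level gives
\begin{equation}
d_{ge}=\left(\frac{3\pi\epsilon_0\hbar c^3\gamma}{\omega_{ge}^3}\right)^{1/2}=0.71~ea_0 ,
\end{equation}
where $\omega_{ge}$ is the transition frequency. We know of no measurement of the upper matrix element $d_{er}$, and can only estimate its order of magnitude. If $|e\rangle$ borrows its strength from the neighboring $6s6p$ level, its $6s6p$ amplitude is about $\sqrt{2.3/(2.3+32.5)}=0.26$. A $p\to ns$ matrix element is of order $(n-\mu)^{-3/2}ea_0\approx2.5\times10^{-3}~ea_0$. We therefore use $d_{er}=10^{-3}~ea_0$ as an illustrative value when estimating laser power and scattering. No wavevector or Doppler coherence time below depends on it.

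\section{Rydberg excitation with long Doppler dephasing time}\label{sec3}
\subsection{Long $\TD$ with both lasers on resonance}\label{sec3A}
We measure energies in $\icm$ from $|g\rangle$. Let $E_e$ be the energy of $|e\rangle$ and $E_I$ the series limit. The Rydberg energies are $E_n=E_I-R/\nu_n^2$, where $\nu_n=n-\mu$ and $R=109737~\icm$. Resonant lasers have $k_1=2\pi E_e$ and $k_2=2\pi(E_n-E_e)$, so
\begin{equation}
\Bbbk_n=2\pi\left(\frac{R}{\nu_n^2}-W\right),\qquad W=E_I-2E_e .\label{kn}
\end{equation}
The barium ladder has $W=-202~\icm$ and the 410.5~nm ladder of holmium has $W=-156~\icm$. In both cases $\Bbbk_n$ stays away from zero for every $n$.

If $W>0$, then $\Bbbk_n$ changes sign at the crossing $\nu_*=\sqrt{R/W}$. Let $\nu_a\le\nu_*<\nu_b$ label the two levels on either side of it, with $\nu_b-\nu_a\le1$. The function $\nu^{-2}-(\nu+1)^{-2}$ is decreasing and $\nu_a>\nu_*-1$, so their energy spacing is at most
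\begin{equation}
S(\nu_*)=R\left[\frac{1}{(\nu_*-1)^2}-\frac{1}{\nu_*^2}\right].
\end{equation}
One of the two levels lies within half a spacing of $2E_e$. Therefore
\begin{equation}
\min_n|\Bbbk_n|\le\pi S(\nu_*)\simeq\frac{2\pi R}{\nu_*^3}.\label{bound}
\end{equation}
The bound does not involve the value of the quantum defect. A perturber does not spoil it either: it adds to $\mu$ a term that increases with energy~\cite{Gallagher}, so that $\nu_b-\nu_a=1-(\mu_b-\mu_a)\le1$ still holds. We neglect the smooth Ritz variation of $\mu$ between adjacent levels, which is of order $\nu^{-3}$.

For the ladder in Eq.~(\ref{states}), the data of Sec.~\ref{sec2} give
\begin{align}
W&=(48565.91-2\times24263.88)~\icm=38.15~\icm,\nonumber\\
\nu_*&=53.6 .\label{crossing}
\end{align}
The crossing is thus at $n\approx58$, well inside the measured series.

Hyperfine structure shifts $W$. A stretched level is displaced from its centroid by $A_{\text{hf}}IJ+B_{\text{hf}}/4$. For $|g\rangle$, with $A_{\text{hf}}=800.6$~MHz and $B_{\text{hf}}=-1668$~MHz~\cite{Dankwort}, this is $0.69~\icm$. For $|e\rangle$, the magnetic term is $0.99~\icm$ per GHz of $A_{\text{hf}}$. We allow
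\begin{equation}
W=(38.15\pm4)~\icm .\label{allow}
\end{equation}
This covers any $A_{\text{hf}}$ of $|e\rangle$ between $-1$ and $2$~GHz, with the series limit referred either to $|g\rangle$ or to the ground-level centroid. The allowance is generous, since the neighboring $J=17/2$ level has $A_{\text{hf}}=0.655$~GHz~\cite{Miao2014}.

Equation~(\ref{allow}) gives $51.0<\nu_*<56.7$, and so $S\le1.705~\icm$. With $\sqrt{m_a/k_{\text B}}=0.1408~\text{s}\,\text{m}^{-1}\sqrt{\text K}$, Eqs.~(\ref{bound}) and (\ref{T2}) give our main result: some level near $n=58$ has
\begin{equation}
|\Bbbk|\le5.4\times10^{-4}~\ium,\qquad
\TD\ge\frac{260~\mu\text{s}\sqrt{\text K}}{\sqrt{\Te}} .\label{main}
\end{equation}
This coherence time is at least 280 times that of the barium ladder. At $100~\mu$K it is at least 26~ms, and at the 1400~K of a holmium oven it is still about $7~\mu$s or more.

The result does not depend on the last digits of $E_e$. Using only the four-digit wavelength 412.1~nm of Ref.~\cite{Miao2014}, with the same hyperfine allowance, one gets $24<W/\icm<43.9$ and $|\Bbbk|\le5.7\times10^{-4}~\ium$. The gain also extends over the whole series. Equations~(\ref{kn}) and (\ref{allow}) give $|\Bbbk_n|\le0.033~\ium$ for every $n\ge40$, and $|\Bbbk_{78}|\le0.014~\ium$.

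\subsection{Zero wavevector with a single laser frequency}\label{sec3B}
When the two colors are this close, each beam can drive either leg, so a three-level model cannot be taken for granted. We therefore keep all hyperfine and Zeeman sublevels. The argument combines the polarization selection of Doppler-free spectroscopy~\cite{Biraben1974} with the momentum families of $\sigma^+$--$\sigma^-$ laser cooling~\cite{Dalibard1989}.

Let $N=0,1,2$ label the ground, intermediate and Rydberg manifolds, and let $M=m-11$. For plane waves in the rotating-wave approximation,
\begin{align}
H={}&\frac{\bm p^2}{2m_a}+H_{\text{at}}+\big[V_+(t)e^{i(k_1z-\omega_1t)}\nonumber\\
&+V_-(t)e^{-i(k_2z+\omega_2t)}+\text{H.c.}\big].
\end{align}
Here $H_{\text{at}}$ includes the hyperfine interaction and any uniform magnetic field along $z$, and it commutes with $N$ and $M$. The operators $V_\pm$ raise $N$ by one and change $M$ by $\pm1$. Their pulse shapes are arbitrary. Define
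\begin{equation}
n_1=\frac{N+M}{2},\quad n_2=\frac{N-M}{2},\quad Q=k_1n_1-k_2n_2 .
\end{equation}
Then $V_+$ raises only $n_1$, and $V_-$ raises only $n_2$. The unitary $U=\exp[iQz-i(\omega_1n_1+\omega_2n_2)t]$ removes both phase factors and gives
\begin{align}
H'={}&\frac{(\bm p+\hbar Q\hat{\bm z})^2}{2m_a}+H_{\text{at}}-\hbar(\omega_1n_1+\omega_2n_2)\nonumber\\
&+\big[V_+(t)+V_-(t)+\text{H.c.}\big].\label{Hprime}
\end{align}
Position no longer appears, so $\bm p$ is conserved.

The state $|g\rangle$ has $Q=0$, and $|r\rangle$ has $Q=k_1-k_2=\Bbbk$. Every path from $|g\rangle$ to $|r\rangle$, of any order in the fields, therefore transfers the same momentum $\hbar\Bbbk$. During a dark time $t$, the motional phase between the two states is
\begin{equation}
\phi=\left(\frac{\Bbbk p_z}{m_a}+\frac{\hbar\Bbbk^2}{2m_a}\right)t .\label{phase}
\end{equation}
A thermal average gives $|\langle e^{-i\phi}\rangle|^2=e^{-t^2/\TD^2}$, which justifies Eq.~(\ref{T2}) for the multilevel atom.

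Now derive both beams from one laser at half the frequency of $|g\rangle\leftrightarrow|r\rangle$. Then $\Bbbk=0$ and $\phi=0$ for every $\bm p$. There is no recoil and no Doppler dephasing in the dark, whatever the velocity distribution. This conclusion does not even need the rotating-wave approximation. Each term of the dipole coupling that changes $m$ by $\pm1$ now carries $e^{\pm ik_1z}$, so $p_z-\hbar k_1m$ is conserved, and $|g\rangle$ and $|r\rangle$ have the same $m$.

The one-photon detuning is $\Delta=-c\Bbbk_n/2$, with $\Bbbk_n$ from Eq.~(\ref{kn}). For the level nearest the crossing,
\begin{equation}
|\Delta|/2\pi\le cS/4<13~\text{GHz}.
\end{equation}
Other levels provide larger detunings, in steps of about 21~GHz. The same construction in barium would require a detuning of 3.3~THz.

Two effects remain while the light is on. First, there are competing two-photon processes with $M=\pm2$. The $M=2$ process has no $ns$ final state. The $M=-2$ processes end in the $m=9$ sublevels of the ground and Rydberg levels, and must be shifted out of resonance by an axial magnetic field. Second, the light shifts depend on velocity. The Hellmann--Feynman theorem applied to Eq.~(\ref{Hprime}) shows that the dressed transition has the effective wavevector $k_1(\langle M\rangle_r-\langle M\rangle_g)$. This is $k_1$ times an off-resonant population, and it vanishes when the light is turned off.

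\subsection{Radiative lifetime}\label{sec3C}
Reference~\cite{Shi2026} quotes a lifetime of 2.3~ms for the $6s78g$ state of barium at 300~K. A fair comparison requires revisiting this number, because it conflicts with a sum rule.

We use the blackbody sum-rule argument~\cite{Cooke1980} in the form of an inequality. Consider one electron in a potential $V$, use atomic units, and set $\theta=k_{\text B}T$ for the radiation temperature $T$. Spontaneous emission, stimulated emission and absorption together deplete a state $a$ at the rate
\begin{equation}
\Gamma=\frac{4\alpha^3}{3}\sum_b|\bm r_{ba}|^2\,\omega_{ba}^2\,\frac{\omega_{ba}}{e^{\omega_{ba}/\theta}-1},
\end{equation}
where $\omega_{ba}$ has either sign and the sum includes the continuum. Since $x\coth x\ge1$,
\begin{equation}
\frac{\omega}{e^{\omega/\theta}-1}=\frac{\omega}{2}\coth\frac{\omega}{2\theta}-\frac{\omega}{2}\ge\theta-\frac{\omega}{2}.
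\end{equation}
The sum rules $\sum_b\omega_{ba}^2|\bm r_{ba}|^2=\langle p^2\rangle$ and $\sum_b\omega_{ba}^3|\bm r_{ba}|^2=\langle\nabla^2V\rangle/2$ then give
\begin{equation}
\Gamma\ge\frac{4\alpha^3}{3}\left(\theta\langle p^2\rangle-\tfrac14\langle\nabla^2V\rangle\right).
\end{equation}
A hydrogenic state with $l>0$ has $\langle p^2\rangle=1/n^2$ and $\langle\nabla^2V\rangle=0$. At 300~K it therefore has $\Gamma\ge2.0\times10^7\,n^{-2}~\text{s}^{-1}$. The barium $g$ series has a quantum defect of only 0.06~\cite{Shi2026} and is nearly hydrogenic. In this approximation its lifetime at $n=78$ is at most 0.30~ms.

For holmium, the standard blackbody rate $4\alpha^3\theta/3\nu^2$~\cite{Cooke1980} corresponds to 0.14~ms at $n=58$ and 0.27~ms at $n=78$. Spontaneous decay will shorten these times by an unmeasured amount. In barium, $\TD$ falls below the blackbody limit once the atoms are hotter than about $10~\mu$K. For Eq.~(\ref{main}), this does not happen until the atoms are hotter than 3~K.

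\subsection{Coupling of the control laser to the lower transition}\label{sec3D}
With the probe on resonance, the control is only $c|\Bbbk|$ away from $\omega_{ge}$. It can therefore excite $|g\rangle$ to the $m=10$ sublevels of the intermediate level. The large angular momentum of holmium weakens this process. In the uncoupled basis $|g\rangle=|m_J=15/2,m_I=7/2\rangle$, and the strength of the $\sigma^-$ transition relative to the $\sigma^+$ transition is
\begin{equation}
\left\langle\tfrac{15}{2},\tfrac{15}{2};1,-1\Big|\tfrac{17}{2},\tfrac{13}{2}\right\rangle^2=\frac{1}{136}.
\end{equation}
A control with Rabi frequency $\Omega_2$ on the upper leg thus drives $|g\rangle$ with total Rabi frequency $\beta\Omega_2$, where
\begin{equation}
\beta=\frac{d_{ge}}{\sqrt{136}\,d_{er}}\approx61\times\frac{10^{-3}ea_0}{d_{er}} .
\end{equation}
This strength is shared among the $F=12$, 11 and 10 components. Let $D$ be the smallest detuning of the control from these three lines. To lowest order in $\beta\Omega_2/D$, their contributions to the scattering rate and the light shift of $|g\rangle$ obey
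\begin{equation}
\Gamma_{\text{sc}}\le\gamma\left(\frac{\beta\Omega_2}{2D}\right)^2,\qquad
|\delta_{\text{ls}}|\le\frac{\beta^2\Omega_2^2}{4D}.\label{cross}
\end{equation}

The level nearest the crossing may happen to give a small $D$. This can be avoided with a guard band. The $F=12$ line lies at one end of the hyperfine multiplet when the magnetic hyperfine term dominates. Choose the first Rydberg level that places the control at least 20~GHz beyond this end. The relevant crossing point moves by $0.67~\icm$, so $\nu_*>50.6$ and $cS\le52.4$~GHz. Hence $|\omega_1-\omega_2|/2\pi\le72.4$~GHz, and this level has
\begin{align}
D&\ge2\pi\times20~\text{GHz},\qquad|\Bbbk|\le1.52\times10^{-3}~\ium,\nonumber\\
\TD&\ge92~\mu\text{s}\sqrt{\text K}/\sqrt{\Te}.\label{guard}
\end{align}
The gain over barium is still about 100.

\subsection{Prospects on Rydberg entangling gates}\label{sec3E}
The coupling just described limits single-atom Rabi flopping. Let the probe have Rabi frequency $\Omega_1$ and a large detuning $\Delta>0$, so that the two-photon Rabi frequency is $\Omega=\Omega_1\Omega_2/2\Delta$. Take all three hyperfine lines to be detuned from the control by about $D$. During a $\pi$ pulse the atom spends a time $\pi/2\Omega$ in $|g\rangle$, where it scatters with probability
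\begin{equation}
\varepsilon\simeq\frac{\pi\gamma}{2\Omega}\left(\frac{\Omega_1^2}{4\Delta^2}+\frac{\beta^2\Omega_2^2}{4D^2}\right)\ge\frac{\pi\beta\gamma}{2D}.
\end{equation}
The last step is the inequality of arithmetic and geometric means. For the illustrative $d_{er}$, the right side is $10^{-2}$ at $D=2\pi\times20$~GHz. It is $4\times10^{-4}$ at $n=78$, before other lines are included. We therefore claim no improvement in gate fidelity. The ladder is suited to light storage and spectroscopy, where the control is weak or off for most of the time.

\subsection{Comparison with existing Doppler-robust schemes}
Single-frequency two-photon excitation is Doppler-free in any atom~\cite{Biraben1974}. At high $n$, however, it is normally very far from an intermediate level, and it does not support resonant electromagnetically induced transparency (EIT).

The closest precedent is the ytterbium work of Ref.~\cite{Hunt2026}, which already uses the choice of $n$ to bring a single-frequency excitation near an intermediate level. Ytterbium has $W=307~\icm$ and $\nu_*=18.9$, compared with $\nu_*=53.6$ here. The factor $\nu_*^3$ is 23 times larger in holmium. It sets both the bound in Eq.~(\ref{bound}) and the usual scaling of the spontaneous lifetime. The usual van der Waals factor $\nu_*^{11}$ is about $10^5$ times larger.

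The wavevector can also be canceled with three photons~\cite{Ryabtsev2011} or four~\cite{Niewelt2026}. Its effect can be removed by dressing with an auxiliary state~\cite{Finkelstein2021,Li2025}, or by timed transfers between Rydberg states~\cite{Jiao2025,ShiLu2026}. All of these methods need additional fields. The next section shows that, for a stored excitation of size $100~\mu$m, the two-beam holmium ladder comes within 2.3\% of the retrieval efficiency at exactly zero wavevector.

\section{Prospects on quantum nonlinear optics with holmium}\label{sec4}
\subsection{Rydberg polaritons of finite size}
When $\Bbbk$ is this small, the finite size of a stored excitation matters. Consider a spin wave
\begin{equation}
s(\bm r)=\exp\left(-\frac{x^2+y^2}{w^2}-\frac{z^2}{L^2}+i\Bbbk z\right)
\end{equation}
in a uniform gas of freely moving atoms. In the usual overlap model~\cite{Zhao2009}, the relative retrieval efficiency after a dark time $t$ is $\eta=|\mathcal A|^2$, where
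\begin{equation}
\mathcal A=\left\langle\frac{\int d^3r\,s^*(\bm r+\bm vt)s(\bm r)}{\int d^3r\,|s(\bm r)|^2}\right\rangle_{\bm v}.
\end{equation}
The spatial integral equals $\exp[-(v_x^2+v_y^2)t^2/2w^2-v_z^2t^2/2L^2-i\Bbbk v_zt]$. Averaging over the Gaussian velocity distribution gives
\begin{equation}
\eta_\Bbbk(t)=\frac{\exp\left[-\Bbbk^2\sigma^2t^2/(1+\sigma^2t^2/L^2)\right]}{(1+\sigma^2t^2/w^2)^2\,(1+\sigma^2t^2/L^2)} .\label{eta}
\end{equation}
Rydberg decay multiplies this by $e^{-\Gamma t}$. The exponent in Eq.~(\ref{eta}) is bounded in magnitude by $\Bbbk^2L^2$. Hence, at every time and every temperature,
\begin{equation}
\eta_\Bbbk(t)\ge e^{-\Bbbk^2L^2}\,\eta_0(t).\label{ratio}
\end{equation}
For $L=100~\mu$m, the prefactor is at least $0.977$ with the guard band of Eq.~(\ref{guard}), and at least $0.997$ with Eq.~(\ref{main}). For barium, $\Bbbk^2L^2=190$.

Take $w=L=100~\mu$m and $\Te=100~\mu$K as an example. Equation~(\ref{eta}) falls to $1/e$ after $93~\mu$s in barium and after 0.88~ms in holmium with the guard band. The holmium value is set almost entirely by atoms leaving the mode, and it is much longer than the room-temperature Rydberg lifetime.

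\subsection{Writing and reading the polariton}
The EIT group delay in a medium of optical depth $\mathcal D$ is $t_d=\mathcal D\gamma/\Omega_2^2$~\cite{Fleischhauer2005}. By Eq.~(\ref{cross}), the fraction of atoms that scatter a control photon on the 412.1~nm line in this time is
\begin{equation}
\Gamma_{\text{sc}}t_d\le\mathcal D\left(\frac{\beta\gamma}{2D}\right)^2 ,
\end{equation}
independent of the control power. For $\mathcal D=100$, $D=2\pi\times20$~GHz and the illustrative $d_{er}$, the right side is $1.2\times10^{-3}$.

To estimate the effect of all other lines, we give the control the full strength of the 410.5~nm line, $2.64~ea_0$, with no angular suppression, at a detuning of $97~\icm$. This adds $1.5\times10^{-3}$. Both numbers scale as $d_{er}^{-2}$, so they remain at the percent level even if $d_{er}$ is three times smaller.

With the same $d_{er}$, a control with $\Omega_2=2\pi\times2$~MHz needs 0.5~W in a $100~\mu$m waist and gives $t_d=9~\mu$s. The light shift is at most 0.2~MHz from the 412.1~nm line, and 2.4~MHz in the above model of the other lines. Its mean can be offset by the laser frequency. Its spatial variation must stay below the transparency width $\Omega_2^2/\gamma\sqrt{\mathcal D}\approx2\pi\times0.17$~MHz, which calls for a flat control profile. Accidental resonances with two control photons must also be avoided. None of these effects acts during storage, when the control is off.

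\section{Discussions}\label{sec5}
The plane-wave values in Table~\ref{table} require good alignment. An angle $\vartheta$ between the beams adds a transverse wavevector $k_1\vartheta$, which equals the value in Eq.~(\ref{guard}) at $\vartheta=100~\mu$rad and that in Eq.~(\ref{main}) at $35~\mu$rad. Time dilation is negligible, contributing less than $10^{-3}$~rad/s at $100~\mu$K.

The factor of 280 refers to $\TD$, and not to the total coherence time. For modes smaller than about $10~\mu$m, the transit terms in Eq.~(\ref{eta}) dominate in barium as well as in holmium, and little is gained. For atoms colder than about $10~\mu$K in room-temperature surroundings, decay dominates in both species. The gain appears for larger modes with warmer atoms, or with longer Rydberg lifetimes in a cryostat.

This is a theoretical proposal, and every number in it comes from published data and the formulas above. The matrix element $d_{er}$, the $ns$ lifetimes and the Rydberg interactions are, to our knowledge, unmeasured; estimates of the interactions are given in Ref.~\cite{Robicheaux2018}. Optically deep holmium samples also remain to be made. The ladder itself could be tested with the trap-depletion method of Ref.~\cite{Hostetter2015} and lasers at 412.1~nm. Such a measurement would give $d_{er}$ and replace the allowance in Eq.~(\ref{allow}) by a definite value of $\Bbbk_n$ for each level.

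\section{Conclusion}\label{sec6}
The two legs of the holmium Rydberg ladder through the 412.1~nm line become degenerate near $n=58$. With both lasers on resonance, the wavevector is at most $5.4\times10^{-4}~\ium$, and the Doppler-limited coherence time is at least 280 times that of the barium ladder. A level that keeps the control 20~GHz away from the lower transition retains a gain of about 100, and a single laser frequency gives zero wavevector. Rydberg polaritons stored with this ladder would be limited by decay and transit time rather than by Doppler dephasing, at temperatures that holmium magneto-optical traps already reach.

\end{document}
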